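\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diver}{div}

\title{A short proof of optimal regularity\\ for stochastic porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruno, Gess and Weber showed that solutions to the porous medium equation with
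exponent $m>1$ and multiplicative noise have almost $2/m$ derivatives in space
and almost half a derivative in time. We give a short, self-contained proof of
both results, for the same coefficients and with the same dependence on the
initial datum. The solution is cut into dyadic pieces according to its size.
On each piece, the heat kernels in the kinetic Duhamel formula are dominated by
a single Gaussian, and the estimates reduce to Young's inequality and one
integration by parts. The proof needs neither Fourier analysis nor the real
interpolation method.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the stochastic porous medium equation
\begin{equation}\label{eq:spme}
\begin{cases}
\partial_t u=\Delta u^{[m]}+\sum_{k\ge1}g_k(x,u)\,\dot\beta_k
   &\text{in }(0,T)\times\T^d,\\
u(0)=u_0&\text{in }\T^d,
\end{cases}
\end{equation}
on the torus $\T^d=(\R/\Z)^d$, $d\ge1$. Here $m>1$, $u^{[m]}=|u|^{m-1}u$, the
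$\beta_k$ are independent standard Brownian motions, and
$u_0\in L^{2\alpha}(\T^d)$ for some $\alpha\in[\frac12,1]$.

In the absence of noise, Sobolev regularity of order below $\frac2{m+1}$ is due
to Ebmeyer \cite{Eb} and to Tadmor and Tao \cite{TT}. Gess \cite{Ge} reached all
orders below $\frac2m$, which is sharp, and Gess, Sauer and Tadmor \cite{GST}
obtained optimal estimates in both time and space. Gess and Hofmanov\'a
\cite{GH} extended averaging techniques to degenerate equations with noise, and
Bruno, Gess and Weber \cite{BGW} recovered the full range of spatial orders for
\eqref{eq:spme}. Theirs is the only proof of this result that we know. The
purpose of this paper is to give a much shorter one.

We work under the hypothesis of \cite{BGW}, rewritten in a form that changes
only the value of the constant $D$. Set
\[
\gamma(v):=\max\{|v|^{1/2},|v|^{\alpha}\},\qquad
K:=1+\|u_0\|_{L^{2\alpha}}^{2\alpha}.
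\]

\begin{assumption}\label{ass}
Each $g_k$ is continuous on $\T^d\times\R$ and locally Lipschitz on
$\{v\neq0\}$. There are $c_k\ge0$ with $D:=\sum_kc_k^2<\infty$ such that, almost
everywhere,
\[
|g_k(x,v)|+|\nabla_xg_k(x,v)|+|v|\,|\partial_vg_k(x,v)|\le c_k\gamma(v).
\]
\end{assumption}

The main theorem is the following, which is \cite[Theorem 1.2]{BGW}.

\begin{thm}\label{thm:space}
Let $m>1$, $\alpha\in[\frac12,1]$, $u_0\in L^{2\alpha}(\T^d)$, and let
Assumption \ref{ass} hold. If $u$ is a kinetic solution to \eqref{eq:spme}
(Definition \ref{def:sol}) and $\sigma_x\in[0,\frac2m)$, then
\[
\|u\|_{L^m(\Omega;L^m(0,T;W^{\sigma_x,m}(\T^d)))}
\le C\big(\|u_0\|_{L^{2\alpha}}^{2\alpha}+1\big),
\]
where $C$ depends only on $\alpha,m,d,D,\sigma_x$ and $T$.
\end{thm}

The same argument gives the regularity in time, \cite[Theorem 1.3]{BGW}, with
$L^2(\Omega)$ in place of the $L^1(\Omega)$ obtained there.

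\begin{thm}\label{thm:time}
Under the hypotheses of Theorem \ref{thm:space}, for $\sigma_t\in[0,\frac12)$,
\[
\|u\|_{L^2(\Omega;W^{\sigma_t,2}(0,T;L^1(\T^d)))}
\le C\big(\|u_0\|_{L^{2\alpha}}^{2\alpha}+1\big),
\]
where $C$ depends only on $\alpha,m,d,D,\sigma_t$ and $T$.
\end{thm}

\begin{rem}
The proofs reach the endpoints $\frac2m$ and $\frac12$ up to one logarithm; see
\eqref{eq:endspace} and \eqref{eq:endtime}.
\end{rem}

\begin{rem}
Our definition of a kinetic measure includes a weak form of the usual decay
condition at infinity. That condition is not listed in
\cite[Definition 2.4]{BGW}, but a condition of this kind has to be understood
there as well. Without it, the definition admits functions that do not solve
\eqref{eq:spme} and that violate both estimates (Appendix \ref{app}).
\end{rem}

We start from the kinetic formulation \cite{LPT,CP}. The function
$\chi=\one_{v<u}-\one_{v<0}$ satisfies
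\begin{equation}\label{eq:kinformal}
\partial_t\chi-a(v)\Delta\chi=\partial_vq+\sum_{k\ge1}\delta_{v=u}\,g_k\dot\beta_k,
\qquad a(v):=m|v|^{m-1},
\end{equation}
for a signed measure $q$. We take two ideas from \cite{BGW}. The first is to
write the noise term as a stochastic convolution with a heat kernel whose
diffusivity is frozen at the value of the solution. Such a convolution gains one
derivative. The second is to obtain a further derivative from the parabolic
dissipation. In \cite{BGW} these ideas are combined with Littlewood--Paley and
microlocal decompositions, the multiplier estimates of \cite{GST}, a splitting of
the stochastic integral near its singularity, and real interpolation, separately
for small and for large velocities.

We replace all of these by one decomposition,
$u=\sum_{\lambda\in2^{\Z}}u_\lambda$, where $u_\lambda$ is the integral of $\chi$
over velocities $|v|\sim\lambda$. For these velocities $a(v)$ is comparable to
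$\lambda^{m-1}$, so the heat kernels and their $v$-derivatives have a common
Gaussian majorant. It then no longer matters that the kernel is evaluated at the
rough, random velocity $u(s,y)$, and every term of Duhamel's formula is bounded
by an ordinary convolution. For $\Lambda_r=r^2\Delta^2e^{r\Delta}$, which
measures oscillation at the length scale $\sqrt r$, this gives
\[
\|\Lambda_ru_\lambda\|_{L^1_{\omega,t,x}}\lesssim K^m\,r\,\lambda^{1-m},
\qquad\text{while trivially}\qquad
\|\Lambda_ru_\lambda\|_{L^\infty_{\omega,t,x}}\lesssim\lambda .
\]
In $L^m$ the powers of $\lambda$ cancel and leave $Kr^{1/m}$, which corresponds
to $\frac2m$ derivatives. Only $O(\log\frac2r)$ values of $\lambda$ contribute
significantly, and Theorem \ref{thm:space} follows.

Several ingredients have precedents. Dyadic decompositions according to the size
of the symbol are used in \cite{TT,Ge}. Averaging lemmata have been proved
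without a Fourier transform in time in \cite{BD,DV}, and in physical space in
\cite{JV}. For deterministic equations, Gess and Sauer \cite{GS} decompose along
level sets of the diffusivity, and replace singular moments of the kinetic
measure by a bound that is uniform in the velocity. Lemma \ref{lem:apriori}
gives a stochastic bound of this kind, by an entropy estimate similar to those in
\cite{GH,BGW}. Lemma \ref{lem:tail} is a level set argument in the manner of
Boccardo and Gallou\"et \cite{BG}. No result of these papers is used in the
proofs.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the notation and the definition of a solution.
In Section \ref{sec:avg} we estimate a single piece $u_\lambda$. In Section
\ref{sec:appl} we prove the a priori bounds and sum over $\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Spaces}
The $\beta_k$ are Brownian motions on a filtered probability space
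$(\Omega,\mathcal F,(\mathcal F_t),\Prob)$. We set
$Q=\Omega\times(0,T)\times\T^d$, $\mu=\Prob\otimes dt\otimes dx$ and
$G^2=\sum_kg_k^2\le D\gamma^2$. Constants implied by $\lesssim$ may depend on
$\alpha,m,d,D,T$ and on the exponents in the estimate, but not on $u_0$ or on the
parameters $\lambda,r,h,R$ below. Note that $\gamma(\lambda)^2\ge\lambda$,
$\gamma(2\lambda)\le2\gamma(\lambda)$ and
$\|u_0\|_{L^1}\le K^{1/(2\alpha)}\le K$.

Let $\Phi_\tau(x)=(4\pi\tau)^{-d/2}\sum_{z\in\Z^d}e^{-|x+z|^2/4\tau}$ and
$P_\tau f=\Phi_\tau*f$. Estimating the Gaussians term by term gives, for $j\ge0$
and $c\in(0,1]$,
\begin{equation}\label{eq:gauss}
|\nabla^j\Phi_\tau|\le C(j,c,d)\,\rho^{-j/2}\,\Phi_{2\rho}
\qquad\text{whenever }c\rho\le\tau\le\rho .
\end{equation}
In particular $\Lambda_r:=r^2\Delta^2P_r$ is bounded on $L^p(\T^d)$,
$1\le p\le\infty$, uniformly in $r>0$.

\begin{lem}\label{lem:sob}
For $\sigma\in[0,2]$ and $f\in L^m(\T^d)$,
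\[
\|f\|_{W^{\sigma,m}}\lesssim\|f\|_{L^m}
+\int_0^1r^{-\sigma/2}\|\Lambda_rf\|_{L^m}\,\frac{dr}r .
\]
\end{lem}

\begin{proof}
For $r\le1$ we have $\|P_rf\|_{W^{\sigma,m}}\lesssim r^{-\sigma/2}\|f\|_{L^m}$,
by \eqref{eq:gauss} and the standard inequality
$\|f\|_{W^{\sigma,m}}\lesssim\|f\|_{L^m}^{1-\sigma/2}\|f\|_{W^{2,m}}^{\sigma/2}$.
Apply this to Taylor's formula for $r\mapsto P_rf$,
\[
f=P_1f-\Delta P_1f+\int_0^1r\Delta^2P_rf\,dr
=P_1f-\Delta P_1f+4\int_0^1P_{r/2}\Lambda_{r/2}f\,\frac{dr}r .\qedhere
\]
\end{proof}

In time we write $\delta_hf(t)=f(t+h)-f(t)$ and use, for $\sigma\in(0,1)$, the
Slobodeckij norm
\begin{equation}\label{eq:slob}
\|f\|_{W^{\sigma,2}(0,T;L^1)}^2=\|f\|_{L^2(0,T;L^1)}^2
+2\int_0^T\|\delta_hf\|_{L^2(0,T-h;L^1)}^2\,\frac{dh}{h^{1+2\sigma}} .
\end{equation}
Finally, for $c>0$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:sum}
\sum_{\lambda\in2^{\Z}}\min\Big\{\delta,\ \frac\lambda K,\
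\Big(\frac K\lambda\Big)^{c}\Big\}\le C(c)\,\delta\log\frac2\delta .
\end{equation}
Indeed, there are at most $C(c)\log\frac2\delta$ terms with
$\delta\le\lambda/K\le\delta^{-1/c}$, and the others are bounded by two geometric
series.

\subsection{Kinetic solution}

\begin{defn}[Kinetic measure]\label{def:meas}
A kinetic measure is a random nonnegative Radon measure $n$ on
$[0,T]\times\T^d\times\R$ such that
\begin{enumerate}
\item[(i)] the process $t\mapsto\int_{[0,t]\times\T^d\times\R}\varrho\,dn$ is
predictable for every $\varrho\in C_c([0,T)\times\T^d\times\R)$;
\item[(ii)] $R_j^{-1}\,n(R_j\le|v|\le2R_j)\to0$ in probability for some
deterministic sequence $R_j\to\infty$.
\end{enumerate}
\end{defn}

Condition (ii) holds if $n$ is almost surely finite. It also follows from the
condition $2^{-j}\E\,n(2^j\le|v|\le2^{j+1})\to0$ of \cite[Definition 2.1]{GH}.

\begin{defn}[Kinetic solution]\label{def:sol}
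A predictable $u\in L^1(\Omega\times[0,T];L^1(\T^d))$ is a kinetic solution to
\eqref{eq:spme} if $\nabla u^{[\frac{m+1}2]}\in L^2(Q)$ and there is a kinetic
measure
\[
n\ge\tfrac{4m}{(m+1)^2}\big|\nabla u^{[\frac{m+1}2]}\big|^2\,\delta_{v=u}\,dt\,dx
\]
with the following property. Let $\chi=\one_{v<u}-\one_{v<0}$,
$\chi_0=\one_{v<u_0}-\one_{v<0}$ and $q=n-\frac12G^2\delta_{v=u}\,dt\,dx$. Then
for each $\varphi\in C_c^\infty([0,T)\times\T^d\times\R)$, almost surely,
\begin{equation}\label{eq:kin}
\begin{split}
-\int\chi\,(\partial_t\varphi+a(v)\Delta\varphi)\,dv\,dx\,dt
={}&\int\chi_0\,\varphi(0,\cdot,\cdot)\,dv\,dx-\int\partial_v\varphi\,dq\\
&+\sum_k\int_0^T\!\!\int_{\T^d}g_k(x,u)\,\varphi(t,x,u)\,dx\,d\beta_k(t).
\end{split}
\end{equation}
\end{defn}

We discard the part of $n$ on $\{t=T\}$, which no test function sees. For almost
every $(\omega,t)$ we have $u^{[\frac{m+1}2]}\in H^1(\T^d)$. On $\{u\ne0\}$ put
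$\nabla u:=\frac2{m+1}|u|^{\frac{1-m}2}\nabla u^{[\frac{m+1}2]}$. Then the usual
chain rule holds for functions of $u$ that vanish near $u=0$, and the lower bound
on $n$ yields, almost surely,
\begin{equation}\label{eq:diss}
\lambda^{m-1}\int_0^T\!\!\int_{\T^d}|\nabla u|^2\,
\one_{\lambda/4\le|u|\le\lambda}\,dx\,dt\lesssim n(|v|\le\lambda),
\qquad\lambda>0 .
\end{equation}
From now on $u$ is a kinetic solution and Assumption \ref{ass} holds.

\section{Averaging Lemmata}\label{sec:avg}

Choose a smooth $\theta\colon\R\to[0,1]$ supported in $\{\frac12\le|v|\le2\}$ with
$\sum_{\lambda\in2^{\Z}}\theta(v/\lambda)=1$ for $v\neq0$. Define
\[
u_\lambda:=\int_\R\theta(v/\lambda)\,\chi\,dv=\int_0^u\theta(v/\lambda)\,dv .
\]
Then
\begin{equation}\label{eq:pieces}
u=\sum_{\lambda\in2^{\Z}}u_\lambda,\qquad
|u_\lambda|\le\min\{|u|,2\lambda\}\,\one_{|u|\ge\lambda/2}.
\end{equation}
In this section $\lambda$ is fixed. We estimate $u_\lambda$ in terms of
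\begin{gather*}
N_\lambda:=\|u_0\|_{L^1}+\lambda^{-1}|q|(|v|\le2\lambda),\\
F_\lambda:=\gamma(\lambda)\,\one_{\lambda/2\le|u|\le2\lambda},\qquad
\widetilde F_\lambda:=\big(1+\lambda^{-1}|\nabla u|\big)F_\lambda .
\end{gather*}

For $r>0$ let
\[
\Gamma(t,x,v):=\one_{t\ge0}\,\theta(v/\lambda)\,\Phi_{r+a(v)t}(x),\qquad t\in\R .
\]
By a \emph{kernel} $H$ we mean $\Gamma$, one of its $x$-derivatives, or a time
increment $\delta_h\Gamma$. Kernels are deterministic, smooth in $(x,v)$, locally
bounded, and zero unless $\frac\lambda2\le|v|\le2\lambda$. For
$(t,x)\in(0,T)\times\T^d$ set
\begin{align*}
\I_1[H](t,x)&:=\int H(t,x-y,v)\,\chi_0(y,v)\,dv\,dy
   -\int\partial_vH(t-s,x-y,v)\,dq(s,y,v),\\
\I_2[H](t,x)&:=\sum_k\int_0^T\!\!\int_{\T^d}
   H(t-s,x-y,u(s,y))\,g_k(y,u(s,y))\,dy\,d\beta_k(s).
\end{align*}
The first lemma is Duhamel's formula for \eqref{eq:kinformal}. It is a localized
and smoothed version of the mixed representation of \cite{BGW}.

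\begin{lem}\label{lem:duhamel}
For $r>0$ and integer $j\ge0$, we have $\mu$-almost everywhere
\[
\Delta^jP_ru_\lambda=\I_1[\Delta^j\Gamma]+\I_2[\Delta^j\Gamma].
\]
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty((0,T)\times\T^d)$, extended by zero in time, and put
\[
\varphi(s,y,v):=\int\eta(t,x)\,\Delta^j\Gamma(t-s,x-y,v)\,dx\,dt
=\theta(v/\lambda)\int_0^\infty
\big(\Delta^jP_{r+a(v)\tau}\,\eta(s+\tau)\big)(y)\,d\tau .
\]
Since $a$ is smooth on the support of $\theta(\cdot/\lambda)$, we have
$\varphi\in C_c^\infty([0,T)\times\T^d\times\R)$. Applying
$\partial_s+a(v)\Delta$ to the last integrand gives its $\tau$-derivative, so
\[
\partial_s\varphi+a(v)\Delta\varphi=-\theta(v/\lambda)\,\Delta^jP_r\eta .
\]
The left-hand side of \eqref{eq:kin} is therefore
$\int\eta\,\Delta^jP_ru_\lambda$. The right-hand side is
$\int\eta\,(\I_1[\Delta^j\Gamma]+\I_2[\Delta^j\Gamma])$ by Fubini's theorem and
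its stochastic version. These apply because $|q|(|v|\le2\lambda)<\infty$ and the
stochastic integrand is bounded in $\ell^2$. Now let $\eta$ run through a
countable dense set.
\end{proof}

We measure a kernel by a majorant that does not depend on the velocity:
\[
H^*(t,x):=\sup_v\big(|H|+\lambda|\partial_vH|\big)(t,x,v),\qquad
[H]_\ell:=\|H^*\|_{L^\ell(\R;L^1(\T^d))},\quad\ell=1,2 .
\]

\begin{lem}\label{lem:young}
For every kernel $H$, taken $\R^d$-valued in \eqref{eq:Y3},
\begin{align}
\|\I_1[H]\|_{L^\ell(0,T;L^1)}&\le N_\lambda\,[H]_\ell
   \quad\text{almost surely},\label{eq:Y1}\\
\|\I_2[H]\|_{L^2(Q)}&\lesssim\|F_\lambda\|_{L^2(Q)}\,[H]_2,\label{eq:Y2}\\
\|\I_2[\diver H]\|_{L^2(Q)}&\lesssim\|\widetilde F_\lambda\|_{L^2(Q)}\,[H]_2 .
   \label{eq:Y3}
\end{align}
\end{lem}

\begin{proof}
Since $\int|\chi_0|\,dv=|u_0|$, the function $|\I_1[H]|$ is at most the space-time
convolution of $H^*$ with the measure
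$|u_0|\,\delta_{s=0}\,dy+\lambda^{-1}|q|(ds,dy,[-2\lambda,2\lambda])$. This
measure has mass $N_\lambda$, so \eqref{eq:Y1} follows from Minkowski's
inequality.

By Assumption \ref{ass}, the $k$-th integrand of $\I_2[H]$ satisfies
\begin{equation}\label{eq:integrand}
\Big|\int H(t-s,x-y,u(s,y))\,g_k(y,u(s,y))\,dy\Big|
\lesssim c_k\,\big(H^*(t-s)*F_\lambda(s)\big)(x).
\end{equation}
It\^o's isometry and Young's inequality give \eqref{eq:Y2}:
\[
\|\I_2[H]\|_{L^2(Q)}^2\lesssim D\,\E\int_0^T\!\!\int_0^T
\|H^*(t-s)\|_{L^1}^2\|F_\lambda(s)\|_{L^2}^2\,ds\,dt
\le D\,[H]_2^2\,\|F_\lambda\|_{L^2(Q)}^2 .
\]

For \eqref{eq:Y3}, fix $t,x$ and $(\omega,s)$, and suppose first that $g_k$ is
$C^1$ for $v\ne0$. The vector field
$y\mapsto g_k(y,u(s,y))\,H(t-s,x-y,u(s,y))$ belongs to $H^1(\T^d)$, so its
divergence has integral zero. By the chain rule,
\[
\int g_k\diver H\,dy
=\int\big(\nabla_yg_k\cdot H+\partial_v(g_kH)\cdot\nabla u\big)\,dy,
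\]
where all functions are evaluated at $v=u(s,y)$. By Assumption \ref{ass},
\[
\Big|\int g_k\diver H\,dy\Big|
\lesssim c_k\,\big(H^*(t-s)*\widetilde F_\lambda(s)\big)(x).
\]
This inequality extends to locally Lipschitz $g_k$ by mollification. Using it in
place of \eqref{eq:integrand} gives \eqref{eq:Y3}.
\end{proof}

\begin{lem}\label{lem:avg}
For all $r>0$ and $h\in(0,T)$,
\begin{align}
\|\Lambda_ru_\lambda\|_{L^1(Q)}&\lesssim r\,\lambda^{1-m}
\big(\E N_\lambda+\lambda^{\frac{m-1}2}\|\widetilde F_\lambda\|_{L^2(Q)}\big),
\label{eq:avgspace}\\
\|\delta_hu_\lambda\|_{L^2(\Omega\times(0,T-h);L^1)}&\lesssim h^{1/2}
\big(\|N_\lambda\|_{L^2(\Omega)}+\|F_\lambda\|_{L^2(Q)}\big).
\label{eq:avgtime}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1 (the majorant).} Let $A=a(2\lambda)=m(2\lambda)^{m-1}$ and
$\rho=r+At$ for $t\ge0$. If $\frac\lambda2\le|v|\le2\lambda$, then
\[
4^{1-m}\rho\le r+a(v)t\le\rho,\qquad\lambda|a'(v)|\lesssim A .
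\]
Moreover $\partial_v\Phi_{r+a(v)t}=a'(v)\,t\,\Delta\Phi_{r+a(v)t}$ and
$At\le\rho$. Hence \eqref{eq:gauss} gives
$(\nabla^j\Gamma)^*(t)\lesssim\rho^{-j/2}\Phi_{2\rho}$, and so
\begin{equation}\label{eq:major}
\|(\nabla^j\Gamma)^*(t)\|_{L^1}\lesssim(r+At)^{-j/2},\qquad t\ge0,\ j\ge0 .
\end{equation}

\textbf{Step 2 (space).} Integrating \eqref{eq:major} with $j=4$ and $j=3$ gives
\[
[\Delta^2\Gamma]_1\lesssim\int_0^\infty\frac{dt}{(r+At)^2}=\frac1{Ar},\qquad
[\nabla\Delta\Gamma]_2^2\lesssim\int_0^\infty\frac{dt}{(r+At)^3}=\frac1{2Ar^2}.
\]
Apply Lemma \ref{lem:duhamel} with $j=2$, then \eqref{eq:Y1} with
$H=\Delta^2\Gamma$ and \eqref{eq:Y3} with $H=\nabla\Delta\Gamma$. As $\mu$ is
finite,
\[
\|\Delta^2P_ru_\lambda\|_{L^1(Q)}\lesssim\frac{\E N_\lambda}{Ar}
+\frac{\|\widetilde F_\lambda\|_{L^2(Q)}}{A^{1/2}\,r}.
\]
Multiplying by $r^2$ gives \eqref{eq:avgspace}.

\textbf{Step 3 (time).} For $t>0$ we have $\partial_t\Gamma=a(v)\Delta\Gamma$.
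Thus $(\partial_t\Gamma)^*\lesssim A(\Delta\Gamma)^*$, and
$\|(\partial_t\Gamma)^*(t)\|_{L^1}\lesssim1/t$ by \eqref{eq:major}. It follows
that $\|(\delta_h\Gamma)^*(t)\|_{L^1}\lesssim h/t$ for $t>h$. The same norm is
bounded for $|t|\le h$, by \eqref{eq:major} with $j=0$, and it vanishes for
$t<-h$. Therefore
\[
[\delta_h\Gamma]_2\lesssim h^{1/2},\qquad\text{uniformly in }r .
\]
By Lemma \ref{lem:duhamel},
$P_r\delta_hu_\lambda=\I_1[\delta_h\Gamma]+\I_2[\delta_h\Gamma]$ for $t<T-h$.
Apply \eqref{eq:Y1} with $\ell=2$ and \eqref{eq:Y2}, and let $r\to0$. This proves
\eqref{eq:avgtime}.
\end{proof}

\section{Application to Stochastic Porous Medium Equations}\label{sec:appl}

It remains to bound the right-hand sides in Lemma \ref{lem:avg} and to sum over
$\lambda$. Let $X:=\esssup_{t\in(0,T)}\|u(t)\|_{L^1}$.

\begin{lem}\label{lem:apriori}
For all $p\in[1,\infty)$ and $\lambda>0$,
\[
\|X\|_{L^p(\Omega)}\lesssim K^{\frac1{2\alpha}},\qquad
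\|n(|v|\le\lambda)\|_{L^p(\Omega)}\lesssim\frac{K\lambda^2}{\gamma(\lambda)^2},
\qquad
\mu(|u|\ge\lambda)\lesssim\frac K{\gamma(\lambda)^2}.
\]
\end{lem}

\begin{proof}
We may assume $p\ge2$. Let
\[
S(v)=\sqrt{\lambda^2+v^2}-\lambda,\qquad b=\min\{1,\lambda^{-1}\},\qquad
B=b+\int S(u_0)\,dx .
\]
Then $|v|S''\le|S'|\le\min\{1,|v|/\lambda\}$ and $vS'\le2S$. Since
$\gamma^2=|v|$ for $|v|\le1$ and $\gamma\le|v|$ for $|v|\ge1$, it follows that
\begin{equation}\label{eq:S}
\gamma|S'|+\gamma^2S''\lesssim b+S .
\end{equation}

\textbf{Step 1 (an entropy inequality).} Fix an even function
$\zeta_1\in C_c^\infty(\R)$ that is nonincreasing in $|v|$, equal to $1$ for
$|v|\le1$ and to $0$ for $|v|\ge2$. For $R>0$ put $\zeta=\zeta_1(\cdot/R)$,
$\psi=\zeta S'$ and $\Psi(v)=\int_0^v\psi$. Then $\Psi$ is bounded,
$\zeta S\le\Psi\le S$, and $\psi'=\zeta S''-|\zeta'S'|$. Testing \eqref{eq:kin}
with $\eta(t)\psi(v)$, $\eta\in C_c^\infty([0,T))$, shows that for almost every
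$(\omega,t)$
\[
\int\Psi(u(t))\,dx+\int_{\{s\le t\}}\psi'\,dn
=\int\Psi(u_0)\,dx+\frac12\int_0^t\!\!\int G^2(x,u)\psi'(u)\,dx\,ds+M_t,
\]
where $M_t=\sum_k\int_0^t\int g_k(x,u)\psi(u)\,dx\,d\beta_k$. Set
\[
Y_t=b+\int\Psi(u(t))\,dx,\qquad Z_t=Y_t+\int_{\{s\le t\}}\zeta S''\,dn,\qquad
E_t=\int_{\{s\le t\}}|\zeta'|\,dn .
\]
By \eqref{eq:S}, both $G^2\psi'$ and $\gamma|\psi|$ are at most $C(b+\Psi)$. Hence
\begin{equation}\label{eq:entropy}
Z_t\le B+E_t+C\int_0^tY_s\,ds+M_t,\qquad d\langle M\rangle_t\lesssim Y_t^2\,dt .
\end{equation}

\textbf{Step 2 (moments).} The process $J_t=\one_{E_t\le b}$ is predictable and
nonincreasing. On $\{J_t=1\}$ we have $M_t=\int_0^tJ_s\,dM_s$, so
\eqref{eq:entropy} implies
\[
J_tZ_t\le2B+C\int_0^tJ_sY_s\,ds+\Big|\int_0^tJ_s\,dM_s\Big| .
\]
The Burkholder--Davis--Gundy and H\"older inequalities give
\[
\E\esssup_{s\le t}\,(J_sZ_s)^p\lesssim B^p+\int_0^t\E(J_sY_s)^p\,ds .
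\]
Since $Y$ is bounded and $Y\le Z$, Gronwall's lemma bounds the right-hand side by
$CB^p$, with $C$ independent of $R$ and $\lambda$.

We have $E_T\lesssim R^{-1}n(R\le|v|\le2R)$. By Definition \ref{def:meas}(ii),
$E_T\to0$ almost surely along some sequence $R\to\infty$. Along this sequence,
almost surely, $J\equiv1$ eventually, while $\zeta\uparrow1$ and $\Psi\uparrow S$.
Fatou's lemma yields
\begin{equation}\label{eq:moment}
\Big\|\esssup_{t}\int S(u(t))\,dx\Big\|_{L^p(\Omega)}
+\Big\|\int S''\,dn\Big\|_{L^p(\Omega)}\lesssim B .
\end{equation}

\textbf{Conclusion.} For $\lambda=1$ we have $|v|\le1+S$ and
$B\le1+\|u_0\|_{L^1}$, which gives the bound on $X$. For general $\lambda$,
\[
B\lesssim K\lambda/\gamma(\lambda)^2 .
\]
If $\lambda\le1$, this follows from $S\le|v|$. If $\lambda\ge1$, it follows from
$b\le\lambda^{1-2\alpha}$ and
$S\le\min\{|v|,v^2/\lambda\}\le\lambda^{1-2\alpha}|v|^{2\alpha}$. The other two
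bounds now follow from \eqref{eq:moment}, because $S''\gtrsim1/\lambda$ for
$|v|\le\lambda$ and $S\gtrsim\lambda$ for $|v|\ge\lambda$.
\end{proof}

Sobolev's inequality improves the last bound for large $\lambda$.

\begin{lem}\label{lem:tail}
Let $\epsilon=\frac1{d+1}$. For all $\lambda>0$,
\[
\mu(|u|\ge\lambda)\lesssim\frac\lambda{\gamma(\lambda)^2}
\Big(\frac K\lambda\Big)^{m+\epsilon}.
\]
\end{lem}

\begin{proof}
For $\lambda\le1$ the right-hand side is at least $1$. For $\lambda\ge1$ it equals
$K^{m+\epsilon}\lambda^{-\kappa}$, where
$\kappa=m-1+2\alpha+\epsilon\le2\alpha(m+\epsilon)$. By Markov's inequality and
Lemma \ref{lem:apriori},
\[
\Prob(X>\lambda/4)\lesssim\lambda^{-\kappa}\,\E X^\kappa
\lesssim K^{m+\epsilon}\lambda^{-\kappa}.
\]
On the event $\{X\le\lambda/4\}$ and for almost every $t$, the function
$w=\min\{(|u(t)|-\frac\lambda2)_+,\frac\lambda2\}$ vanishes on at least half of
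$\T^d$. The Sobolev--Poincar\'e inequality then gives
$\|w\|_{L^{2+2/d}}\lesssim\|\nabla w\|_{L^2}$. Thus the measure $V(t)$ of
$\{x:|u(t,x)|\ge\lambda\}$ satisfies
$\lambda^2V(t)^{1-\epsilon}\lesssim\|\nabla w\|_{L^2}^2$. Also $V(t)\le X/\lambda$.
By \eqref{eq:diss}, on this event,
\[
\int_0^TV(t)\,dt\lesssim\Big(\frac X\lambda\Big)^\epsilon\lambda^{-2}
\int_0^T\|\nabla w\|_{L^2}^2\,dt
\lesssim\lambda^{-m-1-\epsilon}\,X^\epsilon\,n(|v|\le\lambda).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:apriori}, the expectation of
the right-hand side is at most
$CK^{1+\epsilon}\lambda^{-m-1-\epsilon}\lambda^{2-2\alpha}
=CK^{1+\epsilon}\lambda^{-\kappa}$.
\end{proof}

\begin{cor}\label{cor:data}
Uniformly in $\lambda>0$,
\begin{gather*}
\|N_\lambda\|_{L^2(\Omega)}+\|F_\lambda\|_{L^2(Q)}\lesssim K,\qquad
\lambda^{\frac{m-1}2}\|\widetilde F_\lambda\|_{L^2(Q)}\lesssim K^m,\\
\mu(|u|\ge\lambda/2)\lesssim\min\{1,(K/\lambda)^{m+\epsilon}\}.
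\end{gather*}
\end{cor}

\begin{proof}
For $|v|\le2\lambda$ we have $G^2\le D(|v|+v^2)\le2D\lambda(1+|v|)$. Hence
\[
N_\lambda\lesssim K+X+\lambda^{-1}n(|v|\le2\lambda).
\]
Also $\|F_\lambda\|_{L^2(Q)}^2\le\gamma(\lambda)^2\mu(|u|\ge\lambda/2)$. The first
bound now follows from Lemma \ref{lem:apriori} and $\gamma(\lambda)^2\ge\lambda$.
Next, by \eqref{eq:diss},
\[
\lambda^{m-1}\|\widetilde F_\lambda\|_{L^2(Q)}^2
\lesssim\lambda^{m-1}\gamma(\lambda)^2\mu(|u|\ge\lambda/2)
+\lambda^{-2}\gamma(\lambda)^2\,\E\,n(|v|\le2\lambda).
\]
The first term is bounded for $\lambda\le1$, and is at most $CK^{m+\epsilon}$ for
$\lambda\ge1$ by Lemma \ref{lem:tail}. The second is at most $CK$ by Lemma
\ref{lem:apriori}. Since $m+\epsilon\le2m$, this gives the second bound. The last
one follows from Lemma \ref{lem:tail} and $\gamma(\lambda)^2\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
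Let $r\in(0,1]$. By \eqref{eq:pieces},
$\|\Lambda_ru_\lambda\|_{L^\infty(Q)}\lesssim\lambda$. Together with
\eqref{eq:avgspace} and Corollary \ref{cor:data}, this gives
\[
\|\Lambda_ru_\lambda\|_{L^m(Q)}^m
\le\|\Lambda_ru_\lambda\|_{L^\infty(Q)}^{m-1}\|\Lambda_ru_\lambda\|_{L^1(Q)}
\lesssim\lambda^{m-1}\cdot r\lambda^{1-m}K^m=K^mr .
\]
On the other hand, by \eqref{eq:pieces} and Corollary \ref{cor:data},
\[
\|\Lambda_ru_\lambda\|_{L^m(Q)}\lesssim\|u_\lambda\|_{L^m(Q)}
\lesssim\lambda\,\mu(|u|\ge\lambda/2)^{1/m}
\lesssim K\min\Big\{\frac\lambda K,\Big(\frac K\lambda\Big)^{\epsilon/m}\Big\}.
\]
Summing over $\lambda$ by \eqref{eq:sum}, with $\delta=1$ and with
$\delta=r^{1/m}$, we obtain
\begin{equation}\label{eq:endspace}
\|u\|_{L^m(Q)}\lesssim K,\qquad
\|\Lambda_ru\|_{L^m(Q)}\lesssim K\,r^{1/m}\log\frac2r .
\end{equation}
Lemma \ref{lem:sob} and Minkowski's inequality now give
\[
\|u\|_{L^m(\Omega;L^m(0,T;W^{\sigma_x,m}))}
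\lesssim K+K\int_0^1r^{\frac1m-\frac{\sigma_x}2}\log\frac2r\,\frac{dr}r ,
\]
and the integral is finite because $\sigma_x<\frac2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
By \eqref{eq:avgtime} and Corollary \ref{cor:data},
\[
\|\delta_hu_\lambda\|_{L^2(\Omega\times(0,T-h);L^1)}\lesssim Kh^{1/2}.
\]
For very small and very large $\lambda$ we use the size of $u_\lambda$ instead.
The process $U(t)=\|u_\lambda(t)\|_{L^1}$ satisfies $U\le\min\{2\lambda,X\}$, and
$\E\int_0^TU\,dt\lesssim K(K/\lambda)^{m+\epsilon-1}$ by \eqref{eq:pieces} and
Corollary \ref{cor:data}. By the Cauchy--Schwarz inequality and Lemma
\ref{lem:apriori},
\[
\E\int_0^TU^2\,dt\le\Big(\E\int_0^TU\,dt\Big)^{1/2}\big(T\,\E X^3\big)^{1/2}
\lesssim K^2\Big(\frac K\lambda\Big)^{\frac{m+\epsilon-1}2}.
\]
Therefore
\[
\|u_\lambda\|_{L^2(\Omega\times(0,T);L^1)}\lesssim
K\min\Big\{\frac\lambda K,\Big(\frac K\lambda\Big)^{\frac{m+\epsilon-1}4}\Big\},
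\]
and the same bound holds for $\delta_hu_\lambda$. By \eqref{eq:sum} with
$\delta=h^{1/2}$,
\begin{equation}\label{eq:endtime}
\|\delta_hu\|_{L^2(\Omega\times(0,T-h);L^1)}\lesssim K\,h^{1/2}\log\frac2h,
\qquad0<h<\min\{1,T\}.
\end{equation}
Finally, $\|u\|_{L^2(\Omega\times(0,T);L^1)}\lesssim\|X\|_{L^2(\Omega)}\lesssim K$.
This covers the case $\sigma_t=0$ and the increments with $h\ge1$. For
$\sigma_t\in(0,\frac12)$, take the expectation in \eqref{eq:slob} and insert
\eqref{eq:endtime}. The integral over $h$ converges because $2\sigma_t<1$.
\end{proof}

\appendix
\section{The decay condition on the kinetic measure}\label{app}

We show that Definition \ref{def:meas}(ii) cannot be omitted. Let $g_k=0$,
$u_0=0$ and $c>0$, and put
\[
u(t,x)=ct,\qquad n=c\,\one_{v>ct}\,dt\,dx\,dv .
\]
Then $\nabla u^{[\frac{m+1}2]}=0$, and both sides of \eqref{eq:kin} equal
$c\int_0^T\!\int_{\T^d}\varphi(t,x,ct)\,dx\,dt$. So every requirement of
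Definitions \ref{def:meas} and \ref{def:sol} holds except (ii). However, $K=1$,
while the norms in Theorems \ref{thm:space} and \ref{thm:time} are proportional to
$c$. The function $u$ solves $\partial_tu=\Delta u^{[m]}+c$ rather than
\eqref{eq:spme}: a kinetic measure that does not decay can hide a source term.

\end{document}
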